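\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\tH}{\tilde H}
\newcommand{\tL}{\tilde L}
\newcommand{\tR}{\tilde R}
\newcommand{\tP}{\tilde\Phi}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{Orders of supercharges and classification of exotic supersymmetry
in finite-gap and soliton systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the superalgebras of all pairs of one-dimensional Schr\"odinger
operators that have four independent supercharges. The total order of the two
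basic intertwining operators is the degree of the least common multiple of the
two spectral polynomials. This extends the rule $4n-2r+1$ for $n$-soliton pairs
to arbitrary finite-gap potentials, including complex ones and those with
singular spectral curves. The separate orders and the structure coefficients are
encoded in a reduced binary quadratic form with polynomial coefficients, and
every such form occurs. For real regular potentials, positivity on the common
spectrum is the only restriction on the form. We deduce the exact range of the
lowest order of a supercharge in terms of the two spectra. For solitons this
order is given, at all values of the parameters, by the rank of an explicit
matrix.
\end{abstract}

\section{Introduction}

Darboux transformations generate soliton solutions of the Korteweg-de Vries (KdV)
equation, and they also supply the supercharges of supersymmetric quantum
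mechanics \cite{MS}. Reflectionless and finite-gap Hamiltonians have in addition
a Lax integral of odd order \cite{BC,GHbook}. For such partners, the system
\begin{equation}\label{sys}
\mathcal H=\begin{pmatrix}H&0\\0&\tH\end{pmatrix},\qquad
H=-\partial^2+V(x),\quad \tH=-\partial^2+\tilde V(x),\quad \partial=\frac{d}{dx},
\end{equation}
can have four supercharges in place of the usual two. This structure is known as
exotic $N=4$ nonlinear supersymmetry; see \cite{Rev} for a review.

Andrianov and Sokolov \cite{AS1,AS2} showed that there are at most two basic
operators intertwining $\tH$ with $H$, one of even and one of odd order, and that
the presence of both produces a hidden symmetry. Arancibia, Mateos Guilarte and
Plyushchay \cite{AMP} studied how the orders depend on the potentials. For two
$n$-soliton systems with $r$ common bound state energies they found the total
order $4n-2r+1$. They computed the separate orders and the superalgebra for
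$n\le2$ and for $r=0$, and outlined the other cases. Later work treated the
soliton pairs with first order supercharges for all $n$ \cite{AMP2,AP}, and
various families of soliton defects in finite-gap backgrounds
\cite{Def1,Def2,Ara}. Certain isospectral pairs of even periodic potentials were
studied in \cite{CJP}. To our knowledge, neither the orders for a general pair
nor the set of possible superalgebras has been determined.

We solve both problems here. Let $R$ and $\tR$ be the spectral polynomials of the
partners. The basic intertwining operators $A$ and $B$, of orders $|A|<|B|$,
always satisfy
\begin{equation}\label{total}
|A|+|B|=\deg\lcm(R,\tR)
\end{equation}
(Theorem \ref{t1}). The superalgebra is fixed by $R$, $\tR$ and a binary
quadratic form of determinant $\gcd(R,\tR)$. Every primitive reduced form occurs,
even when $\tH$ is given in advance (Theorem \ref{t2}).

For real regular potentials the answer can be read from the spectra (Theorem
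\ref{t3}). Let $\ell$ be the number of bound state energies that belong to only
one partner. Let $\gamma$ be the number of gaps in the intersection of the two
spectra, and let $s_0$ of these gaps contain an odd number of unshared levels.
Then
\begin{equation}\label{range}
|A|=\ell+s,\qquad |B|=\ell+2\gamma+1-s,\qquad s_0\le s\le\gamma,
\end{equation}
and every $s$ in this range is attained. For solitons, $s$ is the rank of a
matrix built from the scaling and translation parameters (Theorem \ref{t4}).

Our method rests on the classical correspondence between commuting operators and
modules over the ring of the spectral curve \cite{BC,Kri,Mum1}, and on the
description of hyperelliptic Jacobians by triples of polynomials \cite{Mum2,Can}.
The effect of one Darboux step on the curve was found by Ehlers and Kn\"orrer
\cite{EK}, see also \cite{GH}. The criterion for the existence of an intertwining
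operator in Section \ref{exist} belongs in substance to that theory, and we claim
no novelty for it.

The plan is as follows. Section 2 represents intertwining operators by polynomial
matrices and poses the questions. Section 3 determines the orders and the
superalgebra of a general pair, and Section 4 constructs a partner with a
prescribed superalgebra. Section 5 deals with real regular potentials. Section 6
treats solitons and shifted Lam\'e potentials, and Section 7 discusses the
results. Operator identities are collected in the Appendix.

\section{Intertwining operators and the family of finite-gap systems}

Let $V$ and $\tilde V$ be smooth complex functions on an open interval. An
\emph{intertwiner} is a differential operator $T$ with smooth coefficients such
that $HT=T\tH$. We write $|T|$ for its order. Intertwiners form a module
$\mathcal I$ over $\Lambda=\C[E]$, where $E$ acts by $T\mapsto HT$.

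The terms of order $|T|+1$ in $HT=T\tH$ show that the leading coefficient of $T$
is constant. Hence $|T|$ can be lowered by subtracting a multiple of $H^kT_0$
whenever $T_0\in\mathcal I$ has order $|T|-2k$. It follows that an intertwiner of
lowest even order and one of lowest odd order, as far as they exist, form a basis
of $\mathcal I$ \cite{AS1}. We call the pair \emph{exotic} if both exist.

The equation $H\psi=E\psi$ is equivalent to $\Psi_x=U\Psi$, where
\[
\Psi=\begin{pmatrix}\psi\\ \psi_x\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\V-E&0\end{pmatrix}.
\]
Let $\Phi(x,E)$ be the fundamental matrix with $\Phi(x_0,E)=1$. It is entire in
$E$, and $\det\Phi=1$. A tilde marks the corresponding objects for $\tH$.

Every differential operator has a unique expansion
$T=\sum_k(\alpha_k+\beta_k\partial)\tH^k$. Put $\alpha=\sum\alpha_kE^k$ and
$\beta=\sum\beta_kE^k$. On solutions of $\tH\psi=E\psi$, the operator $T$ acts as
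$\Psi\mapsto M_T\Psi$ with
\begin{equation}\label{MT}
M_T=\begin{pmatrix}\alpha&\beta\\
\alpha_x+(\tilde V-E)\beta&\alpha+\beta_x\end{pmatrix}.
\end{equation}
So $T$ is an intertwiner if and only if $M=M_T$ satisfies
\begin{equation}\label{Meq}
M_x=UM-M\tilde U,\qquad\text{that is,}\qquad M(x)=\Phi(x)M(x_0)\tP(x)^{-1}.
\end{equation}
Conversely, the first row of (\ref{Meq}) forces the form (\ref{MT}). Thus
intertwiners correspond bijectively to the solutions of (\ref{Meq}) that are
polynomial in $E$, and composition corresponds to the matrix product.

The formal transpose $T^t$, defined by $\partial^t=-\partial$, intertwines in the
opposite direction. Its matrix is the adjugate $\adj M_T$, see the Appendix.
Therefore, as in \cite{AS1},
\begin{equation}\label{norm}
TT^t=(\det M_T)(H),\qquad T^tT=(\det M_T)(\tH),\qquad |T|=\deg\det M_T.
\end{equation}
The leading coefficient of $\det M_T$ is the square of that of $T$.

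We call $H$ \emph{finite-gap} if it commutes with an operator of odd order. This
includes soliton and rational KdV potentials. Let $Z$ be such an operator of the
lowest order $2g+1$, with leading coefficient $(-1)^g$. Replacing $Z$ by
$(Z-Z^t)/2$, we may assume $Z^t=-Z$. Its matrix is then traceless,
\begin{equation}\label{L}
L=\begin{pmatrix}-K&F\\-G&K\end{pmatrix},\qquad
K=\tfrac12F_x,\qquad G=\tfrac12F_{xx}+(E-V)F,
\end{equation}
where $F$ is monic of degree $g$ in $E$. The \emph{spectral polynomial}
$R=\det L=FG-K^2$ is monic of degree $2g+1$, and $Z^2=-R(H)$.

The operators $1$ and $Z$ form a basis of the integrals of $H$. So every traceless
polynomial solution of $N_x=[U,N]$ is a polynomial multiple of $L$. Also,
$L(x,E_0)\ne0$ for all $x$ and $E_0$. Otherwise $L(\cdot,E_0)$ would vanish
identically, and $L/(E-E_0)$ would give an odd integral of lower order.

To a traceless matrix $N$ we attach the quadratic form
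$\varphi_N(\xi)=\det(N\xi,\xi)$. For example,
\[
\varphi_L(\xi)=G\xi_1^2-2K\xi_1\xi_2+F\xi_2^2 .
\]
The word \emph{locally} will mean: over the ring of rational functions regular at
a given point $E_0$. If $N(E_0)\neq0$, there is a constant vector $\xi$ with
$\varphi_N(\xi)(E_0)\ne0$. Then $\xi,N\xi$ is locally a basis, in which
\begin{equation}\label{comp}
N=\begin{pmatrix}0&-\det N\\1&0\end{pmatrix}.
\end{equation}
If $N$ and $E_0$ are real, $\xi$ can be taken real.

We can now list the questions to be answered.
\begin{itemize}
\item What are the orders of the basic intertwiners of an exotic pair, and what
superalgebra do they generate?
\item Which of these superalgebras occur?
\item Which of them occur for real regular potentials with given spectra?
\item How are the orders computed from the parameters of two soliton potentials?
\end{itemize}

\section{Supersymmetry of a general finite-gap pair}

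\subsection{Existence of the intertwining operators}\label{exist}

If $A$ and $B$ are intertwiners of opposite parity, then $BA^t$ and $A^tB$ are
odd integrals of $H$ and $\tH$. So both members of an exotic pair are finite-gap.

Let both be finite-gap, and let $M=M_T\ne0$. The matrix $M\tL\adj M$ is traceless
and represents an integral of $H$, so it equals $c(E)L$. Taking determinants
gives $(\det M)^2\tR=c^2R$. Hence $R\tR$ is a square, and we can write
\begin{equation}\label{Dab}
R=Da^2,\qquad \tR=Db^2,\qquad D=\gcd(R,\tR),
\end{equation}
with coprime monic polynomials $a,b$. We define $\gamma$ and $\ell$ by
\[
\deg D=2\gamma+1,\qquad \ell=\deg a+\deg b .
\]
Since $c=\pm(b/a)\det M$, we obtain $b(H)ZT=\pm a(H)T\tilde Z$. The leading
coefficients show that the sign is plus. Thus every intertwiner satisfies
\begin{equation}\label{rel}
bLM=aM\tL .
\end{equation}

Conversely, assume (\ref{Dab}). Let $\mathcal N$ be the module of polynomial
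matrices $M_0$ that satisfy (\ref{rel}) at the single point $x_0$. We claim that
$M=\Phi M_0\tP^{-1}$ is polynomial in $E$ for each $M_0\in\mathcal N$.

Let $|E|$ be large, and let $x$ range over a compact interval containing $x_0$.
Choose $y$ with $y^2=D$. The eigenvalues $\pm iay$ of $L$ have the eigenvectors
$(1,m_\pm)^T$, where $m_\pm=(K\pm iay)/F$. Likewise
$\tilde m_\pm=(\tilde K\pm iby)/\tilde F$. Both functions equal
$\pm i\sqrt E+O(|E|^{-1/2})$, with the same branch of the root. Let $Y$ be the
matrix whose columns are the two eigenvectors. Since $L(x)=\Phi L(x_0)\Phi^{-1}$,
we have
\[
\Phi(x)=Y(x)\diag\Bigl(\exp\int_{x_0}^xm_\pm\Bigr)Y(x_0)^{-1},
\]
and similarly for $\tP$. By (\ref{rel}), the matrix
$Y(x_0)^{-1}M_0\tilde Y(x_0)$ is diagonal, say with entries $f_\pm$. Hence
\[
M(x)=Y(x)\diag\Bigl(f_\pm\exp\int_{x_0}^x(m_\pm-\tilde m_\pm)\Bigr)
\tilde Y(x)^{-1}.
\]
The exponentials are bounded, so $M=O(|E|^k)$ with $k$ independent of $x$. As $M$
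is entire in $E$, it is a polynomial. Therefore $T\mapsto M_T(x_0)$ is an
isomorphism of $\mathcal I$ onto $\mathcal N$.

\subsection{Orders of the basic intertwining operators}

Locally we can bring both $L(x_0)$ and $\tL(x_0)$ to the form (\ref{comp}). This
multiplies $\det M_0$ by a unit. Equation (\ref{rel}) then reduces to
$bm_{11}=am_{22}$ and $m_{12}=-abD\,m_{21}$ for the entries of $M_0$. Since $a$
and $b$ are coprime, its general solution is
\begin{equation}\label{local}
M_0=\begin{pmatrix}a\lambda&-abD\mu\\ \mu&b\lambda\end{pmatrix},\qquad
\det M_0=ab\,(\lambda^2+D\mu^2),
\end{equation}
with arbitrary $\lambda$ and $\mu$. So $\mathcal I$ has rank two, and the pair is
exotic.

Let $A$ be the monic intertwiner of lowest order. Let $B$ be one of lowest order
in the other parity, with leading coefficient $\pm1$. Define a quadratic form $q$
by
\begin{equation}\label{q}
\det(\lambda M_A+\mu M_B)=ab\,q(\lambda,\mu),\qquad
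q(\lambda,\mu)=u\lambda^2+2v\lambda\mu+w\mu^2 .
\end{equation}
By (\ref{local}), the form $q$ is locally equivalent, at every point, to a unit
times $\lambda^2+D\mu^2$. Hence $u,v,w$ are polynomials without a common zero,
and $uw-v^2$ is a nonzero constant times $D$.

By (\ref{norm}), $u$ and $w$ are monic, $|A|=\ell+\deg u$ and $|B|=\ell+\deg w$.
Polarizing (\ref{norm}) gives $2(abv)(H)=BA^t+(BA^t)^t$. The leading terms on the
right cancel because $BA^t$ has odd order. So $2\deg v<\deg u+\deg w$, and we
conclude that
\[
uw-v^2=D,\qquad \deg u+\deg w=2\gamma+1 .
\]
Thus $|A|+|B|=2\ell+2\gamma+1=\deg(Da^2b^2)$, which is (\ref{total}).

The substitution $B\to B-c(H)A$ changes $v$ to $v-cu$. Choose $c$ so that
$\deg v<\deg u$ afterwards. Then $2\deg c<\deg w-\deg u$, so the leading term of
$B$ is unchanged. This fixes $B$ up to sign.

The matrix $M_B\adj M_A$ represents an integral of $H$. Its trace is $2abv$ and
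its determinant is $a^2b^2uw$. Its traceless part is therefore a multiple of $L$
with determinant $a^2b^2D=b^2R$, so it equals $\pm bL$. We fix the sign of $B$ by
\begin{equation}\label{sign}
M_B\adj M_A=abv+bL .
\end{equation}

Call $(u,v,w)$ a \emph{reduced triple of} $D$ if $u$ and $w$ are monic, the three
polynomials have no common zero, and
\begin{equation}\label{red}
uw-v^2=D,\qquad \deg v<\deg u<\deg w .
\end{equation}
We have attached to each exotic pair a well defined reduced triple.

\subsection{The superalgebra}

Introduce the integrals
\[
\mathcal Q_1=\begin{pmatrix}0&A\\A^t&0\end{pmatrix},\qquad
\mathcal S_1=\begin{pmatrix}0&B\\B^t&0\end{pmatrix},\qquad
\mathcal P_1=-i\begin{pmatrix}Z&0\\0&\tilde Z\end{pmatrix},
\]
together with $\mathcal Q_2=i\sigma_3\mathcal Q_1$,
$\mathcal S_2=i\sigma_3\mathcal S_1$ and $\mathcal P_2=\sigma_3\mathcal P_1$. With
$1$ and $\sigma_3$, they form a basis over $\C[\mathcal H]$ of all matrix
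differential operators commuting with $\mathcal H$. For real potentials $A$, $B$,
$Z$ and $\tilde Z$ are real, by their uniqueness, and the integrals are formally
Hermitian.

The products listed in the Appendix give, with all polynomials evaluated at
$\mathcal H$,
\begin{align}
&\{\mathcal Q_j,\mathcal Q_k\}=2\delta_{jk}\,abu,\qquad
\{\mathcal S_j,\mathcal S_k\}=2\delta_{jk}\,abw,\label{alg1}\\
&\{\mathcal S_j,\mathcal Q_k\}=2\delta_{jk}\,abv
+2\epsilon_{jk}\diag(b,a)\,\mathcal P_1,\label{alg2}\\
&[\mathcal P_1,\mathcal Q_j]=i(a-b)(v\mathcal Q_j-u\mathcal S_j),\qquad
[\mathcal P_1,\mathcal S_j]=i(a-b)(w\mathcal Q_j-v\mathcal S_j),\label{alg3}\\
&[\mathcal P_2,\mathcal Q_j]=i(a+b)(v\mathcal Q_j-u\mathcal S_j),\qquad
[\mathcal P_2,\mathcal S_j]=i(a+b)(w\mathcal Q_j-v\mathcal S_j).\label{alg4}
\end{align}
In particular, $\mathcal P_1$ is central exactly when $a=b=1$. The results of
this section are summarized as follows.

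\begin{theorem}\label{t1}
The pair $(H,\tH)$ is exotic if and only if both operators are finite-gap and
$R\tR$ is a square. In that case its triple $(u,v,w)$ is a reduced triple of
$D=\gcd(R,\tR)$. With $s=\deg u\le\gamma$,
\[
|A|=\ell+s,\qquad |B|=\ell+2\gamma+1-s,\qquad |A|+|B|=\deg\lcm(R,\tR).
\]
The superalgebra is given by (\ref{alg1})--(\ref{alg4}).
\end{theorem}

The completely non-isospectral soliton pairs of \cite{AMP} are the case $D=E$,
$(u,v,w)=(1,0,E)$.

\section{Partners with a prescribed superalgebra}\label{conv}

Fix a finite-gap operator $\tH$ and a factorization $\tR=Db^2$ into monic
polynomials. Fix also a monic polynomial $a$ coprime to $b$, and a reduced triple
$(u,v,w)$ of $D$ with its form $q$. We construct a partner $H$ with these data.
We first build a polynomial matrix $M_0$, and then turn it into a Crum-Darboux
transformation.

\subsection{The algebraic data}

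Put $J=\tL(x_0)/b$, so that $J^2=-D$. Since $D$ has odd degree, $\K=\C(E)[J]$ is a
field, and $\C(E)^2$ is one-dimensional over $\K$. For a polynomial $c$, let
$O_c$ be the ring $\Lambda+\Lambda cJ$. By (\ref{comp}), locally
$\Lambda^2=O_b\xi$, where $\varphi_{\tL(x_0)}(\xi)$ is a unit.

Consider $\fn=\Lambda u+\Lambda(v+J)\subset\K$. We have
\[
Ju=u(v+J)-vu,\qquad J(v+J)=v(v+J)-wu,\qquad
\det\bigl(\lambda u+\mu(v+J)\bigr)=u\,q(\lambda,\mu).
\]
So $J$ acts on $\fn$ by a traceless matrix that vanishes nowhere. Locally
$\fn=O_1\nu$, where $\nu=\lambda u+\mu(v+J)$ with any constants $\lambda,\mu$ for
which $q(\lambda,\mu)$ is a unit.

Define a free module of rank two, and a quadratic form on it, by
\[
\fm_1=u\Lambda^2+(v+J)\Lambda^2,\qquad
\chi(\eta)=\varphi_{\tL(x_0)}(\eta)/u .
\]
Locally $\fm_1=O_1\nu\xi$. Since $\chi(f\eta)=\det f\cdot\chi(\eta)$ for
$f\in\K$, the value $\chi(\nu\xi)=q(\lambda,\mu)\varphi_{\tL(x_0)}(\xi)$ is a
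unit, and
\begin{equation}\label{chi}
\chi\bigl((c_1+c_2J)\nu\xi\bigr)=(c_1^2+Dc_2^2)\,\chi(\nu\xi).
\end{equation}
Thus $\chi$ takes polynomial values on $\fm_1$, and $e\in\fm_1$ is a local
generator over $O_1$ exactly where $\chi(e)\ne0$. By interpolation, choose
$e\in\fm_1$ with $\chi(e)\neq0$ at all roots of $a$, and put
\[
\fm=\Lambda e+a\fm_1 .
\]
At a root of $a$ we have $\fm=O_ae$ locally. At every other point
$\fm=O_1\nu\xi=O_a\nu\xi$. Hence $aJ$ acts on $\fm$ by a matrix that vanishes
nowhere.

We claim that for $f\in\K$,
\begin{equation}\label{colon}
f\Lambda^2\subset\fm\quad\Longleftrightarrow\quad f\in a\fn .
\end{equation}
This can be checked locally. Away from the roots of $a$, it says that
$fO_b\xi\subset O_1\nu\xi$ if and only if $f\in O_1\nu$, which is clear. At a root
of $a$ the polynomial $b$ is a unit, so $f\Lambda^2=O_1f\xi$. The largest
$O_1$-submodule of $O_ae$ is $aO_1e=aO_1\nu\xi$, and (\ref{colon}) follows.

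Let the columns of a matrix $C$ be a basis of $\fm$, and set
\[
L_0=C^{-1}aJC,\qquad M_0=au\,C^{-1}.
\]
The matrix $L_0$ is polynomial and traceless, vanishes nowhere, and has
determinant $Da^2$. By (\ref{colon}), $M_0f$ is polynomial if and only if
$uf\in\fn$. In particular $M_0$ is polynomial.

\subsection{The Crum-Darboux transformation}

For $p\in\Lambda^2$ define
\[
h_p(x)=\oint(1,0)\,\tP(x,E)M_0^{-1}p\,dE ,
\]
where the contour encloses all zeros of $\det M_0$. Then $\tH h_p=h_{Ep}$.
Evaluating $\tH^kh_p$ and its derivative at $x_0$, we see that $h_p=0$ exactly
when all moments of $M_0^{-1}p$ vanish, that is, when $p\in M_0\Lambda^2$. So the
$h_p$ form an $\tH$-invariant space $\mathcal K$ of dimension $\deg\det M_0$.

This space is annihilated by $(\det M_0)(\tH)$. Its basis therefore stays
linearly independent on every subinterval, and its Wronskian $W$ is not
identically zero. On a subinterval where $W\ne0$, let $A$ be the monic operator
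with kernel $\mathcal K$. The operator $A\tH$ annihilates $\mathcal K$, so it is
right divisible by $A$. Comparing coefficients gives
\begin{equation}\label{Crum}
A\tH=HA,\qquad V=\tilde V-2(\ln W)_{xx}.
\end{equation}

Put $\Gamma=M_A\tP M_0^{-1}$. The identity $Ah_p=0$ gives $\oint\Gamma p\,dE=0$
for all $p$, so $\Gamma$ is entire in $E$. Its determinant is a ratio of two
polynomials of equal degree, and so is a nonzero constant. The matrix
\begin{equation}\label{newL}
\frac ab\,M_A\tL M_A^{-1}=\Gamma L_0\Gamma^{-1}
\end{equation}
is both rational and entire, hence polynomial. It is traceless, vanishes nowhere,
and solves $N_x=[U,N]$. Thus $H$ is finite-gap, and (\ref{newL}) is a constant
multiple of its matrix $L$. Its determinant $Da^2$ is monic, so $R=Da^2$. By
(\ref{rel}), the constant is $1$.

It remains to find the triple. The rational solutions of (\ref{Meq}) and
(\ref{rel}) are the matrices $M_A\tP f\tP^{-1}=\Gamma M_0f\tP^{-1}$ with
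$f\in\K$. Such a matrix is polynomial exactly when $uf\in\fn$. Hence
$\mathcal I$ has a basis $A,B$ with $M_B=M_A(v+\tL/b)/u$, and
\[
\det(\lambda M_A+\mu M_B)=\frac{\det M_A}{u}\,q(\lambda,\mu).
\]
By Theorem \ref{t1}, the greatest common divisor of the coefficients of this form
is $ab$. Therefore $\det M_A=abu$ and $\det M_B=abw$. So $A$ and $B$ have the
minimal orders, and (\ref{q}) holds. Finally, (\ref{newL}) gives (\ref{sign}). We
have proved the converse of Theorem \ref{t1}.

\begin{theorem}\label{t2}
Let $\tH$ be finite-gap with $\tR=Db^2$, where $D$ and $b$ are monic. Let $a$ be
monic and coprime to $b$, and let $(u,v,w)$ be any reduced triple of $D$. Then on
some subinterval there is a finite-gap operator $H$ with $R=Da^2$ such that the
triple of $(H,\tH)$ is $(u,v,w)$.
\end{theorem}

\section{Supersymmetry of real regular pairs}

Call a potential \emph{regular} if it is real, defined on $\R$, and bounded
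together with all its derivatives. This class contains the $n$-soliton
potentials, the smooth real periodic and quasi-periodic finite-gap potentials,
and their nonsingular soliton defects.

Call $\Sigma\subset\R$ \emph{admissible} if it is a finite disjoint union of
points, closed intervals, and one half-line $[E_*,\infty)$. Its \emph{gaps} are
the bounded components of its complement. Let $R_\Sigma$ be the monic polynomial
with simple roots at the ends of the intervals and of the half-line, and double
roots at the isolated points. If there are $g$ gaps, then $\deg R_\Sigma=2g+1$.
For $E\in\Sigma$ put $\varepsilon_\Sigma(E)=(-1)^k$, where $k$ is the number of
gaps to the right of $E$.

\subsection{Spectrum and regularity}\label{reg}

We need a form of the standard description of real finite-gap potentials
\cite{GHbook,AS2} that allows for bound states. It has two parts.

\emph{(a) A regular finite-gap operator $H$ has an admissible spectrum $\Sigma$.
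Moreover, $R=R_\Sigma$, and at each $x$}
\begin{equation}\label{S}
\varepsilon_\Sigma(E)\,\varphi_L\ \text{ is positive semidefinite for all }E\in\Sigma .
\end{equation}

Indeed, the identity $R=\frac12FF_{xx}-\frac14F_x^2+(E-V)F^2$ expresses the
coefficients of $F$ recursively as differential polynomials in $V$. So they are
bounded with all derivatives. For $\operatorname{Im}E>0$ let $\psi_\pm$ be the
Weyl solutions, which are square integrable near $\pm\infty$ and unique up to a
factor. Their derivatives are square integrable there too, and hence so is
$Z\psi_\pm=F\psi_{\pm,x}-K\psi_\pm$. Thus $Z\psi_\pm=\pm\zeta\psi_\pm$ with
$\zeta^2=-R$. Here $\zeta\ne0$ because $L\ne0$. So the real polynomial $R$ has
only real roots.

Write $\zeta=i\sqrt R$. The functions $m_\pm=\psi_{\pm,x}/\psi_\pm$ equal
$(K\pm\zeta)/F$, and the Weyl matrix of $H$ is
\[
\frac1{m_--m_+}\begin{pmatrix}1&\frac12(m_++m_-)\\ \frac12(m_++m_-)&m_+m_-\end{pmatrix}
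=\frac{i}{2\sqrt R}\begin{pmatrix}F&K\\K&G\end{pmatrix}.
\]
By Weyl-Titchmarsh theory \cite[Ch.~9]{Tes}, this matrix has nonnegative
imaginary part in the upper half-plane, and the support of its measure is the
spectrum. In particular, $\sqrt R>0$ for large real $E$, and
$i\varphi_L(\xi)/\sqrt R$ is a Herglotz function for every real $\xi$.

At a root of $R$ choose $\xi$ with $\varphi_L(\xi)\ne0$. A Herglotz function grows
at most like a simple pole, and its poles have negative residues. So the root is
at most double, and $R<0$ on both sides of a double root. Stieltjes inversion now
gives $\Sigma=\{R\ge0\}$ and $R=R_\Sigma$. At a real point with $j$ roots to its
right, counted with multiplicity, $\sqrt R=i^j|R|^{1/2}$. Inside a band $j=2k$,
and just to the right of an isolated point $j=2k-1$. The sign of the imaginary
part in the first case, and of the residue in the second, gives (\ref{S}). It
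extends to the band edges by continuity.

\emph{(b) A real finite-gap potential on an interval, which has $R=R_\Sigma$ for
an admissible $\Sigma$ and satisfies (\ref{S}) at one point, extends to a regular
finite-gap potential with spectrum $\Sigma$.}

To see this, write $F=E^g+F_1E^{g-1}+\cdots$ and $G=E^{g+1}+G_1E^g+\cdots$, with
$F_1=0$ if $g=0$. The equation $L_x=[U,L]$ reads
\[
F_x=2K,\qquad K_x=G+(V-E)F,\qquad G_x=2(V-E)K,\qquad V=F_1-G_1 .
\]
This is an autonomous polynomial system for the coefficients of $F$, $G$ and $K$,
where $\deg K<g$. For real $E$ it conjugates $L$ by real unimodular matrices. So
it preserves $R$, the nonvanishing of $L$, and (\ref{S}).

Choose points $t_0>\dots>t_g$, one in each component of $\Sigma$. The divided
differences of $F$ and $G$ are
\begin{equation}\label{dd}
\sum_k\frac{F(t_k)}{\prod_{j\ne k}(t_k-t_j)}=1,\qquad
\sum_k\frac{G(t_k)}{\prod_{j\ne k}(t_k-t_j)}=G_1+\sum_kt_k .
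\end{equation}
By (\ref{S}), all terms on the left are nonnegative. The first identity bounds
the coefficients of $F$. The sum $F_1+G_1$ is a coefficient of $R$, so $G_1$ is
bounded, and the second identity bounds $G$. Finally, $K^2=FG-R$ bounds $K$. The
solution therefore exists on all of $\R$ and is bounded with all derivatives. Its
spectrum is $\Sigma$ by (a).

\subsection{Positivity as the only restriction}

Let $H$ and $\tH$ be regular and finite-gap, with spectra $\Sigma$ and $\tS$. By
(a), $R\tR$ is a square exactly when the continuous spectra coincide. Assume this,
and put $\Sigma_c=\Sigma\cap\tS$. Then $D=R_{\Sigma_c}$ and
$\lcm(R,\tR)=R_{\Sigma\cup\tS}$. The roots of $a$ and $b$ are simple, and they are
the unshared bound state energies of $H$ and $\tH$. Counting components to the
right of a point, we find
\begin{equation}\label{eps}
\varepsilon_\Sigma\,\varepsilon_{\tS}=\operatorname{sign}(ab)\quad\text{on }\Sigma_c .
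\end{equation}

For $M=\lambda M_A+\mu M_B$, equations (\ref{rel}) and (\ref{q}) give
\begin{equation}\label{gauss}
\varphi_L(M\xi)=a^2\,q(\lambda,\mu)\,\varphi_{\tL}(\xi).
\end{equation}
At a point of $\Sigma_c$ take real $\lambda,\mu$ and a real $\xi$ with
$\varphi_{\tL}(\xi)\ne0$. Then (\ref{S}) and (\ref{eps}) show that
\begin{equation}\label{pos}
ab\,q\ \text{ is positive semidefinite at every point of }\Sigma_c .
\end{equation}
In view of (\ref{alg1}) and (\ref{alg2}), this expresses the positivity of the
squares of the Hermitian supercharges.

Conversely, fix a regular finite-gap $\tH$, an admissible set $\Sigma$ with the
same continuous part as $\tS$, and a real reduced triple of $D=R_{\Sigma_c}$ that
satisfies (\ref{pos}). We carry out the construction of Section \ref{conv} with
real data. At a root of $a$ we have $D<0$, so $\chi$ is indefinite there by
(\ref{chi}). We can therefore choose a real $e$ such that $\chi(e)$ has the sign
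$\varepsilon_\Sigma$ at every root of $a$. We take $C$ real. Then $\mathcal K$ is
closed under complex conjugation, so $A$ and $V$ are real, and $\Gamma$ is real
for real $E$.

We have $\det(\Gamma C^{-1})=\det M_A/(au)^2=b/(au)$. With (\ref{newL}) this gives
\[
\varphi_L(\Gamma C^{-1}\eta)=\frac bu\det(J\eta,\eta)=\chi(\eta),\qquad \eta\in\fm .
\]
On $\Sigma$ the form $\varphi_L$ is semidefinite, since its determinant is
$R\ge0$. To verify (\ref{S}) it thus suffices to exhibit one nonzero value with
the right sign. At a root of $a$ we take $\eta=e$. At a point of $\Sigma_c$ we
take $\eta=a\nu\xi$ with real $\nu$ and $\xi$. Then
$\chi(\eta)=a^2q(\lambda,\mu)\varphi_{\tL(x_0)}(\xi)$ is nonzero, and its sign is
$\operatorname{sign}(ab)\,\varepsilon_{\tS}=\varepsilon_\Sigma$.

By (b), $V$ extends to a regular potential with spectrum $\Sigma$. The extension
does not change the triple, because by Section \ref{exist} the module
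$\mathcal I$ is determined by $L$ and $\tL$ at a single point.

\subsection{The range of the lowest order}

Call a gap of $\Sigma_c$ \emph{odd} if it contains an odd number of roots of
$ab$, and let $s_0$ be the number of odd gaps. There are $s_0+1$ points of
$\Sigma_c$ at which $ab$ alternates in sign. By (\ref{pos}), $abu\ge0$ at these
points. So all terms of the divided difference of $u$ at these points have the
same weak sign, as in (\ref{dd}). If $\deg u<s_0$, that divided difference is
zero. Then $u$ vanishes at all $s_0+1$ points, which is impossible. Hence
$s\ge s_0$.

Now let $s_0\le s\le\gamma$. Take a monic $u$ with $s$ simple real roots, one in
each odd gap and the others below $\Sigma_c$. At these roots $D<0$. Let $v$ be the
real polynomial of degree less than $s$ that equals $\sqrt{-D}$ at each of them,
and put $w=(D+v^2)/u$. Then $w$ is monic of degree $2\gamma+1-s$, and $u,v$ are
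coprime, so the triple is reduced. On $\Sigma_c$ we have $abu>0$ and
$uw-v^2\ge0$, which gives (\ref{pos}). This completes the proof of the following
statement.

\begin{theorem}\label{t3}
Two regular finite-gap operators form an exotic pair if and only if their
continuous spectra coincide. In that case $|A|+|B|=2\mathcal G+1$, where
$\mathcal G$ is the number of gaps in the spectrum of $\mathcal H$.

Fix any regular finite-gap $\tH$ and any admissible $\Sigma$ with the same
continuous part as $\tS$. As $H$ runs over the regular finite-gap operators with
spectrum $\Sigma$:
\begin{enumerate}
\item the triple of $(H,\tH)$ runs over exactly the real reduced triples of
$R_{\Sigma\cap\tS}$ that satisfy (\ref{pos});
\item the orders $(|A|,|B|)$ run over exactly the pairs listed in (\ref{range}).
\end{enumerate}
\end{theorem}

For example, take two $2$-soliton systems with one common level, so that $\ell=2$
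and $\gamma=1$. If it is the ground level of both, or the excited level of both,
then $s_0=0$, and the orders are $(2,5)$ or $(3,4)$. If it is the ground level of
one and the excited level of the other, then $s_0=1$, and only $(3,4)$ is
possible. This explains the different behaviour of these cases found in
\cite[Sections 6.3, 6.4]{AMP}.

\section{Soliton and self-isospectral pairs}

\subsection{Arbitrary scaling and translation parameters}

An $n$-soliton Hamiltonian with parameters $0<\kappa_1<\dots<\kappa_n$ and
$\tau_j\in\R$ is defined by $H\A=\A H_0$. Here $H_0=-\partial^2$, and $\A$ is the
monic operator of order $n$ with kernel spanned by
\[
e^{\kappa_j(x+\tau_j)}-(-1)^je^{-\kappa_j(x+\tau_j)},\qquad j=1,\dots,n .
\]
It is regular and finite-gap, with spectrum $\{-\kappa_j^2\}\cup[0,\infty)$
\cite{MS,AMP}. Let $\tH$ have $\tilde n$ solitons, and let $k_1,\dots,k_r$ be the
common scaling parameters. Then $\gamma=r$ and $\ell=n+\tilde n-2r$. The total
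order is $2(n+\tilde n-r)+1$, which is the rule of \cite{AMP} when $\tilde n=n$.

If $k_i=\kappa_j=\tilde\kappa_{j'}$, put
\[
\rho_i=(-1)^{j+j'}e^{2k_i(\tau_j-\tilde\tau_{j'})} .
\]
Let $\mathcal F$ be the space of polynomials $f(z)$ with
\begin{equation}\label{int}
f(k_i)=\rho_if(-k_i),\qquad i=1,\dots,r .
\end{equation}
For $f\in\mathcal F$, the operator $b(H_0)f(\partial)$ maps $\ker\tilde\A$ into
$\ker\A$. Indeed, $b(H_0)$ annihilates the functions with unshared
$\tilde\kappa_{j'}$, and (\ref{int}) takes care of the others. Hence
\begin{equation}\label{Tf}
\A\,b(H_0)f(\partial)=T_f\tilde\A
\end{equation}
for a differential operator $T_f$. It is an intertwiner of order $\ell+\deg f$.

The space $\mathcal F$ is closed under multiplication by $z^2$ and has codimension
at most $r$. If $d_0$ and $d_1$ are its lowest even and odd degrees, the
codimension is $(d_0+d_1-1)/2$. So $d_0+d_1\le2r+1$. By Theorem \ref{t1}, the two
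corresponding operators $T_f$ must be basic, and $\{d_0,d_1\}=\{s,2r+1-s\}$.

To compute $s$ we use the Loewner matrix method of rational interpolation
\cite{AA}. Put $k_0=0$, $\rho_0=1$, and
\begin{equation}\label{Om}
\Omega_{ij}=\frac{\rho_i\rho_j-1}{k_i+k_j},\qquad 0\le i\le r,\quad 1\le j\le r .
\end{equation}
With $\Pi(z)=\prod_{j=1}^r(z+k_j)$, associate to $\eta\in\C^r$ the polynomials
\[
p_1(z)=\Pi(z)\sum_j\frac{\eta_j}{z+k_j},\qquad
p_2(z)=\Pi(z)\sum_j\frac{\rho_j\eta_j}{z+k_j}.
\]
These are all the pairs of degree less than $r$ with $p_2(-k_j)=\rho_jp_1(-k_j)$.
The equation $\Omega\eta=0$ adds the conditions $p_1(k_i)=\rho_ip_2(k_i)$ and
$p_1(0)=p_2(0)$.

The resulting space is invariant under the involution
$(p_1(z),p_2(z))\mapsto(p_2(-z),p_1(-z))$. Its even elements are $(f(z),f(-z))$
with $f\in\mathcal F$ and $\deg f<r$. Its odd elements are $(zf(z),zf(-z))$ with
$f\in\mathcal F$ and $\deg f<r-1$. The degrees up to $r$ that occur in
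$\mathcal F$ are $s,s+2,\dots$. So the two dimensions add up to $r-s$, and
$\operatorname{rank}\Omega=s$.

\begin{theorem}\label{t4}
For two soliton systems with $n$ and $\tilde n$ bound states, $r$ of them at
common energies, and for all values of the parameters,
\[
|A|=n+\tilde n-2r+\operatorname{rank}\Omega,\qquad
|B|=n+\tilde n+1-\operatorname{rank}\Omega .
\]
All intertwiners have the form (\ref{Tf}) with $f\in\mathcal F$.
\end{theorem}

For isospectral partners, $f=z+\mathcal C$ solves (\ref{int}) exactly when all the
numbers $\mathcal C_i=\kappa_i\coth\kappa_i(\tau_i-\tilde\tau_i)$ equal
$\mathcal C$. This is the first order family of \cite{AMP,AMP2}.

The order can also drop when the $\mathcal C_i$ are distinct, a possibility not
listed in the discussion of $n=3$ in \cite{AMP}. Take $\kappa=(1,2,3)$ and
$\rho=(5/2,7,28)$, so that $\mathcal C_i=7/3,\,8/3,\,29/9$. Then $f=(z+4)(z+5)$
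solves (\ref{int}), and no polynomial of lower degree does. The orders are
$(2,5)$ instead of the generic $(3,4)$.

\subsection{Mutually shifted potentials}

Let $V$ be any $n$-soliton potential, and let $\tilde V(x)=V(x-\delta)$ with real
$\delta\ne0$. Then $\rho_i=e^{2\kappa_i\delta}$, and
\[
\Omega_{ij}=\int_0^{2\delta}e^{t\kappa_i}e^{t\kappa_j}\,dt,\qquad i,j\ge1 .
\]
Up to sign, this is the Gram matrix of $n$ independent functions. Hence the orders
are $(n,n+1)$ for every shift. For P\"oschl-Teller potentials this was stated in
\cite{AMP}.

The same holds for the regular Lam\'e potential $V=n(n+1)\wp(x+\omega')$, where
$\omega'$ is the imaginary half-period, and for every real shift $\delta$ that is
not a period. The half-period shift was studied in \cite{CJP}. This potential is
finite-gap with exactly $n$ gaps \cite{Ince}, so $\ell=0$ and $\gamma=n$. It
suffices to prove $|A|\ge n$.

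The kernel of $A$ is $\tH$-invariant, and it is annihilated by $A^tA$, a
polynomial in $\tH$. It therefore continues analytically to a pole $x_*$ of $V$,
where $\tilde V$ is holomorphic. By (\ref{Crum}), its Wronskian vanishes at $x_*$
to order $n(n+1)/2$.

The elements of the kernel have $|A|$ distinct orders of vanishing at $x_*$, and
$\tH$ lowers each order $d\ge2$ to $d-2$. So these orders are
$0,2,\dots,2j_0-2$ and $1,3,\dots,2j_1-1$, with $j_0+j_1=|A|$. The Wronskian then
vanishes to order
\[
j_0(j_0-1)+j_1^2-\tfrac12|A|(|A|-1)=\tfrac12(j_1-j_0)(j_1-j_0+1).
\]
Hence $j_1-j_0$ equals $n$ or $-n-1$, and $|A|\ge n$.

\section{Discussion and outlook}

The exotic supersymmetry of a pair depends on two kinds of data. The spectral
polynomials fix the total order of the supercharges and decide whether
$\mathcal P_1$ is central. The reduced triple carries all the remaining
information in the superalgebra. In particular, each restructuring of the
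supercharges at special values of the translation parameters is a drop in the
degree of the single polynomial $u$.

Identity (\ref{gauss}) is a composition law for binary quadratic forms in the
sense of Gauss. In the language of \cite{Mum2,Can}, the pair $(u,v)$ gives the
Mumford coordinates of a point in the generalized Jacobian of the curve $y^2=-D$.
Condition (\ref{pos}) selects the real points that connect regular potentials. It
resembles the Krein-Adler condition for a nonsingular Crum transformation
\cite{Adl}.

The results have the following limits. For complex data, Theorem \ref{t2} gives a
potential only away from the zeros of a Wronskian. Theorem \ref{t3} assumes that
the potentials and their derivatives are bounded. We have not classified the pairs
with a single basic intertwiner. Neither member of such a pair is finite-gap,
since multiplication by a Lax integral changes the parity of the order.

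A natural next problem is the analogous classification for Dirac operators of the
AKNS hierarchy. Their spectral curves have two points at infinity, and the parity
argument that selects $A$ and $B$ has to be replaced.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first prove that $M_{T^t}=\adj M_T$. Let $\mathcal B$ be the bilinear
differential expression in the Lagrange identity
$\phi\,T\psi-(T^t\phi)\psi=\partial\mathcal B(\phi,\psi)$, and let
$W(f,h)=fh_x-f_xh$. For arbitrary smooth $\phi$ and $\psi$ put
\[
\Theta=W(\phi,T\psi)-W(T^t\phi,\psi)-\mathcal B(H\phi,\psi)+\mathcal B(\phi,\tH\psi).
\]
We have $\partial W(f,h)=(Hf)h-fHh$, and the same with $\tH$ in place of $H$.
Together with the intertwining relations, this gives $\partial\Theta=0$. Since
$\Theta$ is local in $\phi$, cutting off $\phi$ away from a given point shows that
$\Theta=0$. For solutions of $H\phi=E\phi$ and $\tH\psi=E\psi$ the two terms with
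$\mathcal B$ cancel. Thus $W(\phi,T\psi)=W(T^t\phi,\psi)$, which is the claim.

Next we list the products used in (\ref{alg1})--(\ref{alg4}). Multiply
(\ref{sign}) on the right by $M_A$ and use (\ref{rel}). This gives
$M_B=M_A(v+\tL/b)/u$. With (\ref{norm}), (\ref{rel}) and $(\tL/b)^2=v^2-uw$ we
obtain
\begin{align}
AA^t&=abu,& BB^t&=abw,& BA^t&=abv+bZ,& AB^t&=abv-bZ,\\
A^tA&=abu,& B^tB&=abw,& A^tB&=abv+a\tilde Z,& B^tA&=abv-a\tilde Z,
\end{align}
\begin{align}
ZA&=a(uB-vA),& ZB&=a(vB-wA),\\
A\tilde Z&=b(uB-vA),& B\tilde Z&=b(vB-wA).
\end{align}
The polynomials are evaluated at $\tH$ in the second line and at $H$ in the
others. The remaining products follow by transposition.

\end{document}
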